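\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ru}[1]{\lceil #1\rceil}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the comparison theorem]
{A short proof that multiplier ideals reduce to test ideals on numerically
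$\Q$-Gorenstein varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De~Fernex, Docampo, Takagi and Tucker proved that the multiplier ideal of a
numerically $\Q$-Gorenstein variety becomes the test ideal after reduction to
characteristic $p \gg 0$. We give a shorter and more elementary proof, in which
the numerical hypothesis is carried to positive characteristic by one
intersection number for each exceptional divisor. The ground field need not be
uncountable.
\end{abstract}

\maketitle

\section*{Introduction}

By theorems of Smith, Hara and Takagi \cite{Smi00,Har01,Tak04}, the multiplier
ideal of a log $\Q$-Gorenstein pair reduces modulo large primes to the test
ideal. Since de~Fernex and Hacon \cite{dFH09} have defined multiplier ideals on
all normal varieties, one can ask for the same comparison when $K_X$ is not
$\Q$-Cartier. One inclusion, that of the multiplier ideal in the test ideal,
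follows formally from the log $\Q$-Gorenstein case. The problem is to bound the
test ideal from above.

For the numerically $\Q$-Gorenstein varieties of \cite{BdFF12,BdFFU15}, a class
that contains all normal surfaces, this was done by de~Fernex, Docampo, Takagi
and Tucker \cite[Theorem~1]{dFDTT15}. Here we give a simpler proof of their
result. Their statement also asks that $k$ be uncountable, which we do not need.

\begin{thm}
\label{t:main}
Let $k$ be an algebraically closed field of characteristic zero, $X$ a
numerically $\Q$-Gorenstein variety over $k$, and $Z \ge 0$ a $\Q$-Cartier
$\Q$-divisor on $X$. Fix a model of $(X,Z)$ over a finitely generated
$\Z$-algebra $A \subseteq k$. Then the de~Fernex--Hacon multiplier ideal and the
big test ideal satisfy
\[
\J(X,Z)_\mu = \tau(X_\mu,Z_\mu)
\]
for every closed point $\mu$ in some dense open subset of $\Spec A$.
\end{thm}

Let $D$ be the numerical pull-back of $K_X+Z$ to a resolution $\pi\colon Y\to X$.
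To bound the test ideal one would like to apply the Negativity Lemma to the
reduction $D_\mu$, but numerical triviality is a condition on all contracted
curves, and curves in characteristic $p$ need not lift. In
\cite[Lemma~14]{dFDTT15} this is overcome by constructing a finite set of movable
test curves. The construction cuts $Y$ down to $\dim X-1$ very general surfaces,
analyzes how each of them meets each exceptional divisor, and applies the Hodge
Index Theorem in an induction on the codimension of the centers.

We use instead an effective exceptional divisor $E$ such that $-E$ is
$\pi$-ample. Given a divisor on $Y_\mu$ that ought to be effective and is not, we
add the least multiple of $E_\mu$ that makes it so. Some exceptional prime
divisor then drops out of the support, and taking degrees on its generic fiber
gives a contradiction. All that is needed from characteristic zero is the degree
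of $D$ on that fiber, and this is preserved by generic flatness.

Three results quoted in the original proof are also dispensed with. The formula
for $\J(X,Z)$ in \cite[Theorem~1.3]{BdFFU15}, obtained there from the theory of
valuation spaces, is replaced by an application of Bertini's theorem. Schwede's
description of the test ideal as a sum over boundaries \cite{Sch11} and the
bound \cite[Theorem~2.13]{Tak04} are replaced by a few lines with the Cartier
operator. Apart from standard foundations, we quote only Theorems~\ref{t:dFH}
and~\ref{t:Tak} below. Both are used in \cite{dFDTT15} as well, neither involves
the numerical hypothesis, and we take from them no upper bound for any test
ideal.

Several ingredients are borrowed. Adding the least multiple of an anti-nef
exceptional divisor is a familiar step in proofs of the Negativity Lemma (see
for instance \cite{Bir12}), and related uses of curves moving in exceptional
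divisors appear in \cite[III.5.1]{Nak04} and \cite{Schr18}. Perturbing a nef
divisor to an ample one and taking a general member is routine for generalized
pairs (cf.\ \cite{BZ16}), and resembles the construction of boundaries in
\cite{dFH09}. From \cite{dFDTT15} come the plan of reducing only finitely many
intersection numbers and the proof of the formal inclusion. Our computation with
the Cartier operator is the birational case of the one in
\cite[Proposition~17]{dFDTT15}, where numerical triviality is assumed in
characteristic $p$. What we add is the observation that the least-multiple
argument, run on generic fibers, works in almost all reductions at once.

We are not aware of another proof of Theorem~\ref{t:main} in the literature.
Later work treats varieties with finitely generated anticanonical algebra
\cite{CEMS18}, and studies finitistic test ideals and quasi-test ideals under
numerical hypotheses made directly in characteristic $p$ \cite{Tak21,STY26}.

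Sections~\ref{s:mult} and~\ref{s:test} fix notation and state the results we
quote. Section~\ref{s:proof} contains the whole proof, and
Section~\ref{s:beyond} records what it gives for an arbitrary normal variety.

\section{Multiplier ideals}
\label{s:mult}

Let $X$ be a normal variety over $k$ and $Z \ge 0$ a $\Q$-Cartier $\Q$-divisor.
Canonical divisors on birational varieties are always taken to be the divisors
of one rational form of top degree. A \emph{boundary} is a $\Q$-divisor
$\Delta\ge 0$ for which $K_X+\Delta$ is $\Q$-Cartier. Its multiplier ideal is
\[
\J((X,\Delta),Z) = \pi_*\cO_Y\big(K_Y - \rd{\pi^*(K_X+\Delta+Z)}\big),
\]
where $\pi\colon Y\to X$ is any log resolution of $(X,\Delta+Z)$. The ideal
$\J(X,Z)$ of \cite{dFH09} commutes, by its construction, with restriction to open
subsets. It is therefore determined by the next statement, which the reader may
take as its definition.

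\begin{thm}[{\cite[Theorem~1.1]{dFH09}}]
\label{t:dFH}
If $X$ is affine, then $\J((X,\Delta),Z)\subseteq\J(X,Z)$ for every boundary
$\Delta$, and equality holds for at least one boundary.
\end{thm}

\begin{defi}[\cite{BdFF12,BdFFU15}]
The variety $X$ is \emph{numerically $\Q$-Gorenstein} if on one, or equivalently
on every, resolution $\pi\colon Y\to X$ there is a $\Q$-divisor
$\pi^*_{\rm num}K_X$ that pushes forward to $K_X$ and has degree zero on all curves
contracted by $\pi$.
\end{defi}

As $X$ is normal, Hironaka's theorem provides a log resolution $\pi\colon Y\to X$
of $(X,Z)$ that is a composition of blow-ups whose centers have images of
codimension at least two in $X$. A suitable positive combination of the total
transforms of their exceptional divisors is a divisor $E$ on $Y$ such that
\begin{equation}
\label{eq:E}
E\ge 0, \qquad \Supp E=\Ex(\pi), \qquad H:=-E \ \text{ is $\pi$-ample}.
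\end{equation}

\section{Test ideals}
\label{s:test}

Let $V$ be a normal affine variety over a perfect field of characteristic $p>0$.
We write $F$ for the Frobenius morphism and $q=p^e$.

\begin{defi}
The (big) \emph{test ideal} $\tau(V,W)$ of a $\Q$-divisor $W\ge 0$ is the least
nonzero ideal $J\subseteq\cO_V$ such that $\phi(F^e_*J)\subseteq J$ for all
$e\ge 1$ and all $\cO_V$-linear maps
$\phi\colon F^e_*\cO_V(\ru{(q-1)W})\to\cO_V$.
\end{defi}

Test ideals commute with localization, and are defined on non-affine varieties
by gluing. Increasing $W$ leaves fewer maps $\phi$ to consider, so
$\tau(V,W')\subseteq\tau(V,W)$ when $W'\ge W$.

Let $\omega$ be the rational form defining $K_V$, and let $C$ be the Cartier
operator on rational forms of top degree. The rule $C^e(h\omega)=T^e(h)\,\omega$
defines an additive map $T^e$ from the function field of $V$ to itself, with
$T^e(a^qh)=aT^e(h)$. We use two standard properties (see \cite[\S1.3]{BK05} and
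\cite{BS13}).
\begin{enumerate}
\item[(T1)] Every nonzero $\cO_V$-linear map
$F^e_*\cO_V(\ru{(q-1)W})\to\cO_V$ has the form $f\mapsto T^e(gf)$ for a rational
function $g$ with $\dv_V(g)\ge (q-1)(K_V+W)$.
\item[(T2)] If $L$ is a divisor on a smooth variety $V'$ birational to $V$, then
$T^e$ sends sections of $\cO_{V'}(K_{V'}+qL)$ to sections of
$\cO_{V'}(K_{V'}+L)$.
\end{enumerate}
The first is duality for the finite morphism $F^e$. The second holds because $C$
preserves regular forms and $L$ is locally principal.

For reduction to positive characteristic we follow \cite[Section~2.2]{MS11}. Any
finite collection of varieties, morphisms, divisors and coherent sheaves over $k$
has a \emph{model}, flat over a finitely generated $\Z$-algebra $A\subseteq k$.
A subscript $A$ denotes the model, and a subscript $\mu$ denotes its fiber over a
closed point $\mu\in\Spec A$, whose residue field $\kappa(\mu)$ is finite. A
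property holds \emph{for general $\mu$} if it holds at all closed points of a
dense open subset of $\Spec A$. As usual, in proving Theorem~\ref{t:main} we are
free to enlarge $A$.\footnote{If $A\subseteq A'$, the image of a dense open subset
of $\Spec A'$ contains a dense open subset of $\Spec A$, and the fibers change by
an extension of finite fields $\kappa(\mu)\subseteq\kappa(\mu')$. Test ideals
commute with such an extension. Indeed, the modules of maps $\phi$ do, so an
ideal is stable under these maps if and only if its extension is; and the test
ideal over $\kappa(\mu')$ is Galois invariant, hence extended.}

\begin{thm}[{\cite[Theorem~3.2]{Tak04}}]
\label{t:Tak}
Let $(X,Z)$ be as in Section~\ref{s:mult}, let $\Delta$ be a boundary, and fix a
model of these data. Then
$\J((X,\Delta),Z)_\mu=\tau(X_\mu,\Delta_\mu+Z_\mu)$ for general $\mu$.
\end{thm}

\section{Proof of the theorem}
\label{s:proof}

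Passing to a finite open cover, we may assume that $X$ is affine. Choose
$\pi\colon Y\to X$, $E$ and $H$ as in \eqref{eq:E}, and put
\[
D:=\pi^*_{\rm num}K_X+\pi^*Z,
\qquad
\I:=\pi_*\cO_Y(K_Y-\rd{D}).
\]
Thus $D$ is $\pi$-numerically trivial and $\pi_*D=K_X+Z$. Since
$\pi_*(K_Y-\rd{D})=-\rd{Z}\le 0$, the sheaf $\I$ is a nonzero ideal of $\cO_X$.

Enlarge $A$ so that these data have models, the prime divisors on $Y$ that are
involved being spread out as Cartier divisors flat over $A$. For general $\mu$,
the map $\pi_\mu\colon Y_\mu\to X_\mu$ is a projective resolution of a normal
variety, the prime divisors involved reduce to distinct prime divisors, $E_\mu$
satisfies \eqref{eq:E}, and $(\pi_\mu)_*D_\mu=K_{X_\mu}+Z_\mu$. By generic base
change we also have
$\I_\mu=(\pi_\mu)_*\cO_{Y_\mu}(K_{Y_\mu}-\rd{D_\mu})$. We will show that
\begin{equation}
\label{eq:chain}
\I_\mu \ \subseteq\ \J(X,Z)_\mu \ \subseteq\ \tau(X_\mu,Z_\mu)
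\ \subseteq\ \I_\mu
\end{equation}
for general $\mu$, which proves the theorem.

\subsection*{The first inclusion}
Take a rational $\varepsilon>0$ so small that $\rd{D+\varepsilon E}=\rd{D}$. The
$\Q$-divisor $-D-\varepsilon E$ is $\pi$-ample, hence ample because $X$ is affine.
Choose $\ell\ge2$ such that $-\ell(D+\varepsilon E)$ is integral and very ample.
By Bertini's theorem it is linearly equivalent to a smooth divisor
\[
M=\dv_Y(h)-\ell(D+\varepsilon E)\ge 0
\]
that has simple normal crossings, and no component in common, with
$E+\pi^{-1}_*Z$. Set $\Delta:=\frac1\ell\pi_*M$. Pushing forward gives
$K_X+\Delta+Z=\frac1\ell\dv_X(h)$. So $\Delta$ is a boundary, $\pi$ is a log
resolution of $(X,\Delta+Z)$, and
\[
\rd{\pi^*(K_X+\Delta+Z)}=\rd{D+\varepsilon E+\tfrac1\ell M}=\rd{D},
\]
because $D+\varepsilon E$ has integer coefficients along the components of $M$.
Hence $\I=\J((X,\Delta),Z)$, and $\I\subseteq\J(X,Z)$ by Theorem~\ref{t:dFH}.

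\subsection*{The second inclusion}
Let $\Delta_0$ be a boundary giving equality in Theorem~\ref{t:dFH}, and enlarge
$A$ so that it has a model. By Theorem~\ref{t:Tak}, for general $\mu$,
\[
\J(X,Z)_\mu=\tau(X_\mu,\Delta_{0,\mu}+Z_\mu)\subseteq\tau(X_\mu,Z_\mu).
\]

\subsection*{The third inclusion}
This rests on the following form of the Negativity Lemma, proved below. The point
is that the open subset of $\Spec A$ depends on neither $m$ nor $g$.

\begin{prop}
\label{p:neg}
For general $\mu$, every integer $m\ge0$ and every nonzero rational function $g$
on $X_\mu$ satisfy
\[
\dv_{X_\mu}(g)\ge m(K_{X_\mu}+Z_\mu)
\quad\Longrightarrow\quad
\dv_{Y_\mu}(g)\ge mD_\mu .
\]
\end{prop}

Granting this, let
$\phi\colon F^e_*\cO_{X_\mu}(\ru{(q-1)Z_\mu})\to\cO_{X_\mu}$ be a nonzero map. By
(T1) and the proposition, $\phi(f)=T^e(gf)$ for some $g$ with
$\dv_{Y_\mu}(g)\ge(q-1)D_\mu$. For a nonzero global section $f$ of $\I_\mu$ we
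get
\[
K_{Y_\mu}+\dv_{Y_\mu}(gf)\ \ge\ \rd{D_\mu}+(q-1)D_\mu\ \ge\ q\rd{D_\mu}.
\]
By (T2) with $L=-\rd{D_\mu}$, the function $\phi(f)$ is again a section of
$\I_\mu$. So the nonzero ideal $\I_\mu$ is stable under every $\phi$, and it
therefore contains $\tau(X_\mu,Z_\mu)$. This establishes \eqref{eq:chain}.

\medskip

It remains to prove the proposition. We need one inequality for each of the
finitely many components of $E$.

\begin{lem}
\label{l:deg}
Let $P$ be a $\pi$-exceptional prime divisor. For general $\mu$, the generic fiber
$\Phi$ of $P_\mu\to\pi_\mu(P_\mu)$ has dimension $r\ge1$, and
$(D_\mu\cdot H_\mu^{r-1}\cdot\Phi)\ge 0$.
\end{lem}

Here $\Phi$ is an integral projective scheme over the function field of
$\pi_\mu(P_\mu)$, and intersection numbers are computed over that field.

\begin{proof}[Proof of Proposition~\ref{p:neg}]
Take $\mu$ general enough that Lemma~\ref{l:deg} holds for every $P$. Put
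$G:=\dv_{Y_\mu}(g)-mD_\mu$, and suppose that $G$ is not effective. By hypothesis
its negative coefficients occur only along components of $E_\mu$. So there is a
least rational number $t>0$ with $G+tE_\mu\ge0$, and by minimality some component
$P_\mu$ of $E_\mu$ has coefficient zero in $G+tE_\mu$. The corresponding fiber
$\Phi$ has the same generic point as $P_\mu$, so $G+tE_\mu$ restricts to an
effective $\Q$-Cartier divisor on $\Phi$. Now
$G+tE_\mu\sim_\Q -mD_\mu-tH_\mu$, and $H_\mu$ is ample on $\Phi$. Therefore
\[
0\ \le\ \big((G+tE_\mu)\cdot H_\mu^{r-1}\cdot\Phi\big)
\ =\ -m\,(D_\mu\cdot H_\mu^{r-1}\cdot\Phi)-t\,(H_\mu^{r}\cdot\Phi)\ <\ 0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:deg}]
By generic flatness, the projective morphism of integral schemes
$P_A\to\pi_A(P_A)$ is flat over a dense open subset $U$ of its target. Euler
characteristics of line bundles are constant in a flat projective family with
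connected base. Hence the fibers $\Phi_u$, for $u\in U$, all have the same
dimension $r$, and the number
\[
d:=(D_A\cdot H_A^{r-1}\cdot\Phi_u)
\]
does not depend on $u$.

The fiber of $P\to\pi(P)$ over a general closed point is obtained from some
$\Phi_u$ by extending the ground field to $k$. Thus $r\ge1$ because $P$ is
exceptional, and $d\ge0$ because $D$ is $\pi$-nef and $H$ is $\pi$-ample.

The preimage of $U$ in $P_A$ is open and dominates $\Spec A$. By Chevalley's
theorem it meets $P_\mu$ for general $\mu$, and then it contains the generic point
of $P_\mu$. So $\Phi$ is itself one of the fibers $\Phi_u$, and the lemma follows.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{rmk}
The inclusion $\I\subseteq\J(X,Z)$ becomes an equality on general fibers by
\eqref{eq:chain}, so it is an equality by generic freeness. For the resolution
$\pi$, the formula
$\J(X,Z)=\pi_*\cO_Y(\ru{K_Y-\pi^*_{\rm num}K_X-\pi^*Z})$ of
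\cite[Theorem~1.3]{BdFFU15} is thus a by-product of the proof.
\end{rmk}

\section{The question for normal varieties}
\label{s:beyond}

The argument separates the two halves of numerical triviality. Apart from the
equality $\pi_*D=K_X+Z$, the first inclusion in \eqref{eq:chain} uses only that
$-D$ is $\pi$-nef, and the third uses only that $D$ is $\pi$-nef. At no point do
we need $D_\mu$ to be nef.

Let then $X$ be any normal affine variety over $k$, with $Z$, $\pi$ and $E$ as in
Section~\ref{s:mult}. Let $D'$ and $D''$ be $\Q$-divisors on $Y$ that push forward
to $K_X+Z$, with $-D'$ and $D''$ both $\pi$-nef. For example, one may add to, and
subtract from, $K_Y+\pi^*Z$ a large multiple of $E$. The proof above shows without
change that, for general $\mu$,
\[
\big(\pi_*\cO_Y(K_Y-\rd{D'})\big)_\mu
\ \subseteq\ \J(X,Z)_\mu
\ \subseteq\ \tau(X_\mu,Z_\mu)
\ \subseteq\ \big(\pi_*\cO_Y(K_Y-\rd{D''})\big)_\mu .
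\]
The conclusion of Theorem~\ref{t:main} therefore holds whenever $D'$ and $D''$ can
be chosen with $\rd{D'}=\rd{D''}$. Whether it holds for all normal varieties is
asked in \cite[Remark~6.2]{Sch11} and \cite[Question~10]{dFDTT15}; the present
method does not decide this.

\begin{thebibliography}{dFDTT15}

\bibitem[Bir12]{Bir12}
C.~Birkar, \emph{Lectures on birational geometry}, arXiv:1210.2670.

\bibitem[BZ16]{BZ16}
C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and
pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes
Sci. \textbf{123} (2016), 283--331.

\bibitem[BS13]{BS13}
M.~Blickle and K.~Schwede, \emph{$p^{-1}$-linear maps in algebra and geometry},
Commutative algebra, Springer, New York, 2013, 123--205.

\bibitem[BdFF12]{BdFF12}
S.~Boucksom, T.~de~Fernex and C.~Favre, \emph{The volume of an isolated
singularity}, Duke Math. J. \textbf{161} (2012), 1455--1520.

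\bibitem[BdFFU15]{BdFFU15}
S.~Boucksom, T.~de~Fernex, C.~Favre and S.~Urbinati, \emph{Valuation spaces and
multiplier ideals on singular varieties}, Recent advances in algebraic geometry,
London Math. Soc. Lecture Note Ser. 417, Cambridge Univ. Press, 2015, 29--51.

\bibitem[BK05]{BK05}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and
representation theory}, Progr. Math. 231, Birkh\"auser, Boston, 2005.

\bibitem[CEMS18]{CEMS18}
A.~Chiecchio, F.~Enescu, L.~E.~Miller and K.~Schwede, \emph{Test ideals in rings
with finitely generated anti-canonical algebras}, J. Inst. Math. Jussieu
\textbf{17} (2018), 171--206.

\bibitem[dFDTT15]{dFDTT15}
T.~de~Fernex, R.~Docampo, S.~Takagi and K.~Tucker, \emph{Comparing multiplier
ideals to test ideals on numerically $\Q$-Gorenstein varieties}, Bull. Lond.
Math. Soc. \textbf{47} (2015), 359--369; arXiv:1401.7946.

\bibitem[dFH09]{dFH09}
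T.~de~Fernex and C.~D.~Hacon, \emph{Singularities on normal varieties}, Compos.
Math. \textbf{145} (2009), 393--414.

\bibitem[Har01]{Har01}
N.~Hara, \emph{Geometric interpretation of tight closure and test ideals}, Trans.
Amer. Math. Soc. \textbf{353} (2001), 1885--1906.

\bibitem[MS11]{MS11}
M.~Musta\c{t}\u{a} and V.~Srinivas, \emph{Ordinary varieties and the comparison
between multiplier ideals and test ideals}, Nagoya Math. J. \textbf{204} (2011),
125--157.

\bibitem[Nak04]{Nak04}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Math.
Soc. Japan, Tokyo, 2004.

\bibitem[STY26]{STY26}
K.~Sato, S.~Takagi and S.~Yoshikawa, \emph{Quasi-$F$-splitting versus log
canonicity}, arXiv:2607.02218.

\bibitem[Schr18]{Schr18}
S.~Schr\"oer, \emph{A higher-dimensional generalization of Mumford's rational
pullback for Weil divisors}, arXiv:1807.07297.

\bibitem[Sch11]{Sch11}
K.~Schwede, \emph{Test ideals in non-$\Q$-Gorenstein rings}, Trans. Amer. Math.
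Soc. \textbf{363} (2011), 5925--5941.

\bibitem[Smi00]{Smi00}
K.~E.~Smith, \emph{The multiplier ideal is a universal test ideal}, Comm. Algebra
\textbf{28} (2000), 5915--5929.

\bibitem[Tak04]{Tak04}
S.~Takagi, \emph{An interpretation of multiplier ideals via tight closure}, J.
Algebraic Geom. \textbf{13} (2004), 393--415.

\bibitem[Tak21]{Tak21}
S.~Takagi, \emph{Finitistic test ideals on numerically $\Q$-Gorenstein
varieties}, J. Algebra \textbf{571} (2021), 266--279; arXiv:1709.09383.

\end{thebibliography}

\end{document}
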